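# All stochastic matrices with an eigenvalue on the boundary of the Karpelevič region

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Theta_n$ be the set of eigenvalues of $n\times n$ stochastic matrices. For every $n\ge4$ and every $\lambda\in\partial\Theta_n$, we determine all $n\times n$ stochastic matrices with eigenvalue $\lambda$. Earlier classifications prescribe the whole characteristic polynomial and assume that $n$ is the least order in which $\lambda$ occurs. We remove both assumptions. If $|\lambda|<1$, the single eigenvalue $\lambda$ determines the entire nonzero spectrum of an irreducible realising matrix, and one explicit block form describes the realising matrices for all four types of boundary arc.

## 1. Introduction

### The boundary

Let $n\ge4$. We recall Karpelevič's theorem [K, I] in radial form ([KLS]; see also [VG3, Theorem 1.1]). Each ray from $0$ meets $\partial\Theta_n$ in exactly one point $\lambda=\rho\exp(\mathrm i\theta)$, and $\Theta_n$ is the union of the segments $[0,\lambda]$.

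If $\theta/2\pi$ is a fraction with denominator at most $n$, then $\lambda$ is a root of unity. By Perron–Frobenius theory, a stochastic matrix has this eigenvalue exactly when some closed class has period divisible by the order of $\lambda$. We set these points aside.

Otherwise $0<\rho<1$, and $\theta/2\pi$ lies strictly between two consecutive reduced fractions with denominators at most $n$. Call them $p/q$ and $r/s$, where $q<s$; either may be the larger fraction. Put $d=\lfloor n/q\rfloor$. Then
$$\gcd(q,s)=1,\qquad s\le n<q+s,\qquad dq\le n<(d+1)q.$$
With $\xi=|q\theta-2\pi p|$ and $\eta=|s\theta-2\pi r|$, define the positive numbers
$$\alpha=\frac{\rho^{s/d}\sin\xi}{\sin(\xi+\eta/d)},\qquad \beta=\frac{\rho^{q}\sin(\eta/d)}{\sin(\xi+\eta/d)}.\tag{1}$$
The modulus $\rho$ is determined by $\alpha+\beta=1$, and $1/\lambda$ is a root of
$$D(z)=(1-\beta z^q)^d-\alpha^dz^s .$$
Put $N=\max(s,dq)$. The *reduced Ito polynomial* is $f_\alpha(t)=t^ND(1/t)$. It has Type 0 if $q=1$ and Type I if $d=1$. In the remaining cases it has Type II if $s<dq$ and Type III if $s>dq$.

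### Previous results

Dmitriev and Dynkin [DD] found a necessary zero pattern for matrices of least order realising $\lambda$; it has at most two positive entries in each row. Johnson and Paparella [JP] constructed a realising matrix for each $\lambda$ and asked to what extent it is unique.

Kirkland and Šmigoc [KS] classified the stochastic matrices with characteristic polynomial $f_\alpha$ for Types 0 and I, and the sparsest ones for Types II and III. Verbeken and Ginis removed the sparsity assumption for Type III [VG1], proving a conjecture of [KS], and for Type II [VG2].

These classifications have two restrictions.

* They assume that the characteristic polynomial is $f_\alpha$, rather than only that $\lambda$ is an eigenvalue.
* They require $n=N$. This forces an endpoint of the arc to be an $n$th root of unity, so it holds for at most $2n$ of the roughly $3n^2/\pi^2$ arcs of $\partial\Theta_n$.

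### New results

We identify a nonnegative matrix with its weighted digraph. Cycles and paths have no repeated vertices.

**Theorem A.** Let $n\ge4$ and $\lambda\in\partial\Theta_n$ with $|\lambda|<1$. For an irreducible stochastic matrix $A$ of order at most $n$, the following are equivalent.

**(a)** $\lambda$ is an eigenvalue of $A$.

**(b)** $\det(I-zA)=(1-\beta z^q)^d-\alpha^dz^s$.

**(c)** There are distinct states $c_t$ ($t\in\mathbb Z_d$), called *hubs*, and positive integers $\ell_t$ with sum $s$, with the following property. The Markov chain started at $c_t$ next visits a hub either at $c_t$ after exactly $q$ steps, with probability $\beta$, or at $c_{t+1}$ after exactly $\ell_t$ steps, with probability $\alpha$.

**(d)** There are distinct states $c_t$ ($t\in\mathbb Z_d$), positive integers $\ell_t$ with sum $s$, and a partition of the other states into possibly empty sets $O_{t,j},I_{t,j}$ ($j\ge1$), as follows. Put $O_{t,0}=I_{t,0}=\{c_t\}$, and $I_{t,j}=\varnothing$ for $j<0$. All positive entries of $A$ lie in the blocks
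$$A[O_{t,j},O_{t,j+1}],\quad A[O_{t,j},I_{t,q-1-j}],\quad A[O_{t,j},I_{t+1,\ell_t-1-j}],\quad A[I_{t,j+1},I_{t,j}]\qquad(j\ge0),$$
and for each $t$,
$$\sum_{j\ge0}A[O_{t,0},O_{t,1}]\cdots A[O_{t,j-1},O_{t,j}]\,A[O_{t,j},I_{t,q-1-j}]\,\mathbf 1=\beta .\tag{2}$$

Apart from the row sums and the $d$ equations (2), the nonnegative blocks in (d) are free.

**Corollary B.** With $n,\lambda$ as above, an $n\times n$ stochastic matrix has eigenvalue $\lambda$ if and only if it is permutation similar to $\begin{pmatrix}A&0\\ *&*\end{pmatrix}$, where $A$ is irreducible and satisfies (d). The second block row may be absent. In that case $\lambda$ is algebraically simple and $f_\alpha$ divides the characteristic polynomial. The possible orders of $A$ are exactly $N,N+1,\dots,n$.

**Corollary C.** For $n\ge4$, the points of $\partial\Theta_n$ that are eigenvalues of $n\times n$ doubly stochastic matrices are the roots of unity of order at most $n$ and the points of the two segments $[1,\exp(\pm2\pi\mathrm i/n)]$.

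**Example.** Take $n=5$ and the arc between $1/4$ and $1/3$, so that $(q,s,d,N)=(3,4,1,4)$. Every stochastic matrix
$$\begin{pmatrix}0&a_1&a_2&a_3&0\\0&0&0&1-u&u\\0&0&0&1-v&v\\0&0&0&0&1\\1&0&0&0&0\end{pmatrix},\qquad a_1u+a_2v+a_3=\beta,$$
has eigenvalue $\lambda$. So the Dmitriev–Dynkin pattern, on which the Type II and III classifications rest, fails when $n>N$.

**The order three.** Theorem A is false for $n=3$. Let $C$ be a cyclic permutation matrix of order 3. Then $\frac13C+\frac23C^2$ has characteristic polynomial $t^3-\frac23t-\frac13$, and its nonreal eigenvalues lie on $\partial\Theta_3$. However, no state lies on all of its cycles. This example also shows that $(n,q)=(3,2)$ must be excluded from the Type I theorem of [KS]. In order three, a nonreal $\lambda$ is an eigenvalue exactly when $\operatorname{tr}A=1+2\operatorname{Re}\lambda$ and $\det A=|\lambda|^2$.

### Method and credit

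The boundary-contact principle (Lemma 2) is due to Dmitriev and Dynkin. Vertex replacement, the reduction to one run of contacts, and the projective deformation follow Karpelevič's strategy as developed in [VG3]. That paper also reverses stochastic factorisations and uses the convexity argument that begins Lemma 5. These arguments were designed to produce one well-chosen polygon of least order.

Here we start from an arbitrary realising matrix, and control its characteristic polynomial and the winding numbers of its cycles throughout the reduction. A counting argument then finds the hubs in the original matrix. The "common blockers" of [VG2] are a precursor of the hubs. We prove all the geometric steps in the form needed.

## 2. Realisations and reductions

Fix $n$ and $\lambda$ as in Theorem A. Then $\lambda$ is nonreal, and $t\lambda\notin\Theta_n$ for $t>1$. Everything below is symmetric under complex conjugation, with $\theta,p,r$ replaced by their negatives.

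We write $\chi_A$ for the characteristic polynomial, and $\operatorname{Arg},\operatorname{Log}$ for principal values. We use the cycle expansion: $\det(I-zA)$ is the sum, over all sets of disjoint cycles, of $\prod(-\text{weight}\cdot z^{\text{length}})$.

**Lemma 1.** An irreducible nonnegative matrix of order at most $n$, whose row sums are at most $1$ and not all $1$, does not have eigenvalue $\lambda$.

*Proof.* Otherwise its Perron root $\rho_0$ satisfies $0<\rho_0<1$. The matrix is diagonally similar to $\rho_0$ times a stochastic matrix, so $\lambda/\rho_0\in\Theta_n$, a contradiction. ∎

A *realisation* is a pair $(A,x)$, where $A$ is irreducible and stochastic of order at most $n$, $x\ne0$, and $Ax=\lambda x$. Its polygon is $P=\operatorname{conv}\{x_i\}$. Clearly $\lambda P\subseteq P$.

**Lemma 2.** For every realisation, $0\in\operatorname{int}P$, and all points $x_i$ and $\lambda x_i$ lie on $\partial P$.

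*Proof.* The positive stationary vector of $A$ annihilates $x$, so $0$ is in the relative interior of $P$. As $\lambda$ is nonreal, $P$ is two-dimensional.

If $\lambda x_i\in\operatorname{int}P$, then $\lambda x_i=\sum_ja'_jx_j$ with all $a'_j>0$ and $\sum_j a'_j<1$. Replacing row $i$ by $a'$ contradicts Lemma 1. Finally, $x_i\in\operatorname{int}P$ would imply $\lambda x_i\in\operatorname{int}P$. ∎

We use three elementary facts.

* **(F1)** If a point of $\partial P$ is a convex combination of points of $P$, those with positive weight lie in the smallest face containing it. In particular, it has unique barycentric coordinates with respect to the vertices, supported on one vertex or two adjacent vertices.
* **(F2)** For $u,v,w$ on one side of $P$, $\operatorname{Arg}(w/u)=\operatorname{Arg}(w/v)+\operatorname{Arg}(v/u)$.
* **(F3)** No side $E$ satisfies $\lambda^\ell E\subseteq E$ with $\ell\ge1$, since this would give $0\in E$.

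For $\gamma=(\ell,\kappa)\in\mathbb Z^2$, put
$$\langle\gamma\rangle=-\ell\log\rho+\mathrm i(2\pi\kappa-\ell\theta).$$
For fixed $\ell$, these are the logarithms of $\lambda^{-\ell}$. Hence, for a closed walk of length $\ell$ in $A$, there is a unique $\gamma=(\ell,\kappa)$ with
$$\sum_{\text{arcs }i\to j}\operatorname{Log}\frac{x_j}{\lambda x_i}=\langle\gamma\rangle.\tag{3}$$
We call $\gamma$ the *class* of the walk, and $\operatorname{Arg}(x_j/(\lambda x_i))$ the *drift* of the arc $i\to j$.

A realisation $(B,y)$ is a *reduction* of $(A,x)$ if $\chi_B$ divides $\chi_A$ and the class of every cycle of $A$ is a sum of classes of cycles of $B$. This relation is reflexive and transitive.

**Lemma 3.** Let $v$ list the distinct vertices of $P$, and let row $k$ of $B$ consist of the barycentric coordinates of $\lambda v_k$. Then $(B,v)$ is a reduction of $(A,x)$.

*Proof.* Let row $i$ of $R$ consist of the barycentric coordinates of $x_i$. Row $i$ of $AR$ and row $i$ of $RB$ both give barycentric coordinates of $\lambda x_i$. So $AR=RB$ by (F1). The rows of $R$ include all unit vectors, so $R$ is injective and $\chi_B\mid\chi_A$. If $x_i=v_k$, $x_j=v_l$ and $(A^\ell)_{ij}>0$, then $A^\ell R=RB^\ell$ gives $(B^\ell)_{kl}>0$. Thus $B$ is irreducible.

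Every cycle of $A$ contains a state $i$ for which $x_i$ is a vertex. Otherwise each $x_i$ on the cycle lies in the relative interior of a side $E_i$. By (F1), $\lambda E_i\subseteq E_j$ for each arc $i\to j$ of the cycle, contrary to (F3).

Write the cycle as $i_0,\dots,i_\ell=i_0$, with $x_{i_0}=v_{k_\ell}$. Using $AR=RB$, choose $k_{\ell-1},\dots,k_0$ successively with $R_{i_hk_h}B_{k_hk_{h+1}}>0$. Then $k_0=k_\ell$.

By (F1), the points $\lambda x_{i_h}$, $x_{i_{h+1}}$, $\lambda v_{k_h}$, $v_{k_{h+1}}$ lie on one side. By (F2), the drifts of $k_h\to k_{h+1}$ and $i_h\to i_{h+1}$ differ by $\epsilon_{h+1}-\epsilon_h$, where $\epsilon_h=\operatorname{Arg}(v_{k_h}/x_{i_h})$. So the two closed walks have the same class. Finally, a closed walk decomposes into cycles. ∎

**Lemma 4.** Let $(A,x)$ be a realisation of order $m$. Suppose $A=RS$, where $R$ and $S$ are row-stochastic of sizes $m\times m'$ and $m'\times m$, with $m'\le m$, and $R$ has no zero column. Then $(SR,Sx)$ is a reduction of $(A,x)$.

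*Proof.* Put $y=Sx$. Then $Ry=\lambda x$, so $y\neq0$ and $SRy=\lambda y$. The bipartite digraph of $R$ and $S$ is strongly connected, so $SR$ is irreducible. Also $\chi_A(t)=t^{m-m'}\chi_{SR}(t)$.

Given a cycle $(i_h)$ of $A$, choose $k_h$ with $R_{i_hk_h}S_{k_hi_{h+1}}>0$. Then $(k_h)$ is a closed walk of $SR$. By Lemma 2 and (F1), the points $\lambda x_{i_h},y_{k_h},x_{i_{h+1}}$ lie on one side of $P$. Likewise $\lambda y_{k_h},\lambda x_{i_{h+1}},y_{k_{h+1}}$ lie on one side of $\operatorname{conv}\{y_k\}$. By (F2), both walks have total drift
$$\sum_h\Big(\operatorname{Arg}\frac{y_{k_h}}{\lambda x_{i_h}}+\operatorname{Arg}\frac{x_{i_{h+1}}}{y_{k_h}}\Big).\qquad∎$$

## 3. Identifying the parameters

We first record a test.

**(T)** Let $e,f,b$ be positive integers with $be\le n$ and $b\le f\le n$, and let $W^b=\lambda^{-f}$. Then there is no relation $1=\beta'\lambda^{-e}+\alpha'W$ with $\alpha',\beta'>0$ and $\alpha'+\beta'<1$.

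To see this, take an $f$-cycle and choose $b$ disjoint subpaths, each with between $1$ and $e$ vertices, and with $\min(be,f)$ vertices in total. Close each subpath into an $e$-cycle, using new vertices as needed. At the last vertex of each subpath, give weight $\beta'$ to the arc along the $e$-cycle and weight $\alpha'$ to the arc along the $f$-cycle. Give all other arcs weight $1$, and add the weights of any parallel arcs.

The resulting matrix $M$ is irreducible of order $\max(be,f)$, and
$$\det(I-zM)=(1-\beta'z^e)^b-\alpha'^{\,b}z^f.\tag{4}$$
The relation would make $\lambda$ an eigenvalue of $M$, contrary to Lemma 1.

**Lemma 5.** Let $\gamma,\gamma'$ be a basis of $\mathbb Z^2$ with positive first coordinates $e,f$. Let $b\ge1$ satisfy $be\le n$ and $b\le f\le n$. Put $u=\langle\gamma\rangle$ and $v=\langle\gamma'\rangle$. Suppose that $0<|\operatorname{Im}u|<\pi$ and $v=v_1+\dots+v_b$, where
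$$|\operatorname{Im}v_j|<\pi,\qquad 1=\beta_j\exp u+(1-\beta_j)\exp v_j,\qquad0<\beta_j<1.$$
Then $\gamma=(q,p)$, $\gamma'=(s,r)$, $b=d$, and every $\beta_j=\beta$. When $b=1$, we may first have to interchange $(\gamma,\beta_1)$ with $(\gamma',1-\beta_1)$.

*Proof.* If $b=1$, interchange so that $e\le f$. After conjugating, assume $\operatorname{Im}u<0$. Then all $\operatorname{Im}v_j>0$.

The line through $\exp u$ and $1$ misses $0$. Its image under $\operatorname{Log}$ is a graph $\operatorname{Re}\zeta=F(\operatorname{Im}\zeta)$, where $F(\psi)=\text{const}-\log\cos(\psi-\psi_0)$ is strictly convex on an interval of length $\pi$. This graph contains $0$, $u$ and all $v_j$.

Call $\zeta$ *high* if $\operatorname{Im}\zeta$ is positive and in the domain of $F$, and $\operatorname{Re}\zeta>F(\operatorname{Im}\zeta)$. Then $\exp\zeta$ lies beyond the line, so $1=\beta'\exp u+\alpha'\exp\zeta$ with $\alpha',\beta'>0$ and $\alpha'+\beta'<1$.

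If the $v_j$ were not all equal, $v/b$ would be high, contradicting (T). So $v_j=v/b$ for all $j$, and the $\beta_j$ are equal. Strict convexity now gives
$$F(\psi)<\psi\,\frac{\operatorname{Re}v}{\operatorname{Im}v}\quad\Big(0<\psi<\frac{\operatorname{Im}v}b\Big),\qquad F(\psi)>\psi\,\frac{\operatorname{Re}v}{\operatorname{Im}v}\quad(\operatorname{Im}u\le\psi<0).\tag{5}$$

Suppose $e+f\le n$. There are three cases.

* If $\operatorname{Im}(u+v)>0$, then $(u+v)/b$ is high, by (5) and $\operatorname{Re}u,\operatorname{Re}v>0$. This contradicts (T) for $(e,e+f,b)$.
* If $\operatorname{Im}(u+v)=0$, then $\theta/2\pi$ has denominator at most $n$, which is excluded.
* If $\operatorname{Im}(u+v)<0$, then by (5) the point $\exp(-v)$ is interior to the triangle with vertices $0,\exp u,1$. Multiplying by $\exp v$ contradicts (T) for $(e+f,f,1)$.

Thus $e+f>n$. The fractions represented by $\gamma,\gamma'$ have determinant $\pm1$ and lie on opposite sides of $\theta/2\pi$, so they are $p/q$ and $r/s$ in some order. If $b\ge2$, then $2e\le n<e+f$. So in every case $e\le f$, whence $\gamma=(q,p)$, $\gamma'=(s,r)$ and $b\le d$.

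We have $d\le s$, because $(d-1)q\le n-q<s$. If $b<d$, then $v/d$ is high by (5), contradicting (T) for $(q,s,d)$. Hence $b=d$. Taking real and imaginary parts in $1=\beta_j\exp u+(1-\beta_j)\exp(v/d)$ now gives the value $\beta_j=\beta$ in (1). ∎

## 4. A normal form

**Lemma 6.** Every realisation has, possibly after conjugation, a reduction $(B,x)$ of the following form. The points $x_j$ ($j\in\mathbb Z_m$) are the distinct vertices of its polygon, in counterclockwise order. There are $k\in\mathbb Z_m$ and a set $K=\{1,\dots,b\}$, $1\le b\le m$, such that, with $w_j=\lambda x_{j-k}$:

1. $w_j$ lies in the open side $(x_j,x_{j+1})$ for $j\in K$, and $w_j=x_j$ for $j\notin K$;
2. every orbit of $j\mapsto j+k$ meets $K$;
3. for some $t\ge0$, we have $1+tk\equiv b+1\pmod m$ and $1+hk\notin K$ for $1\le h\le t$.

*Proof.* Let $m$ be the least order of a reduction. By Lemma 3, in every reduction $(B,x)$ of order $m$ the $x_j$ are the distinct vertices of the polygon. So $m\ge3$, and each row of $B$ has at most two positive entries. Number the vertices counterclockwise, with increasing arguments $\varphi_j$ ($j\in\mathbb Z$) satisfying $\varphi_{j+m}=\varphi_j+2\pi$.

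*Step 1: a common shift.* Suppose a set $I$ of rows were supported on a set $J$ of columns with $|J|<|I|$. Every row would then be a convex combination of the rows outside $I$ and the unit vectors indexed by $J$. After discarding unused vectors, Lemma 4 would give a smaller reduction. So by Hall's theorem, the positive entries of $B$ contain a perfect matching.

Lift the matching to a bijection $\pi:\mathbb Z\to\mathbb Z$ with
$$\varphi_{\pi(i)-1}<\varphi_i+\theta<\varphi_{\pi(i)+1}.$$
If $i<i'$ and $\pi(i)>\pi(i')$, these inequalities force $\pi(i)=\pi(i')+1$. Then $\lambda x_i$ and $\lambda x_{i'}$ lie in one open side and are matched to its ends in reverse order. Exchange partners on every such side. The resulting bijection is increasing, hence a translation. Thus, for some $k$, we have $B_{i,i+k}>0$ for all $i$.

Call a reduction of order $m$ with such a numbering and shift *normalised*. Give position $j$ the sign $0$, $+$ or $-$ according as $w_j=\lambda x_{j-k}$ equals $x_j$, lies in $(x_j,x_{j+1})$, or lies in $(x_{j-1},x_j)$.

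*Step 2: moving a sign.* Suppose $j$ has sign $+$ and $j-1$ does not. Reset the sign at $j$ to $0$. We claim that then:

**(M)** The sign at $j+k$ is not $-$, and the sign at $j+k+1$ is not $+$. Setting the sign at $j+k$ to $+$ gives the sign sequence of another normalised reduction with shift $k$.

Let $x'$ be $x$ with $x_j$ replaced by $w_j$. Then $x'=Sx$, where $S$ is the identity matrix with row $j$ replaced by the barycentric coordinates of $w_j$. If $j+1$ has sign $-$, then $w_{j+1}\in(w_j,x_{j+1})$, since multiplication by $\lambda$ preserves cyclic order. No $w_i$ with $i\ne j,j+1$ has $x_j$ in its barycentric support.

Hence $B=RS$ for a stochastic $R$ whose row $i$ has support $\{i+k\}$, $\{i+k,i+k+1\}$ or $\{i+k-1,i+k\}$, according to the sign at $i+k$ after the reset. By Lemma 4, $(SR,x')$ is a reduction of order $m$. Its rows are those of $R$, except that row $j$ is a positive combination of rows $j$ and $j+1$ of $R$. That row is positive in columns $j+k$ and $j+k+1$, and it has at most two positive entries. This proves (M).

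*Step 3: one run.* Consider the normalised reductions with the fewest nonzero signs. Some sign is nonzero, since $\lambda^m\ne1$. Conjugating and reversing the numbering interchanges $+$ and $-$, so we may assume that a $+$ occurs. If all signs are $+$, take $b=m$ and $t=0$.

Otherwise choose, among these reductions having a $+$ but not only $+$ signs, one with the fewest *runs*, that is, maximal cyclic intervals of $+$ signs. By (M) and minimality, a moved $+$ always lands on a $0$.

Let $K$ be a run. We can move its signs one at a time, from first to last, because each move vacates the position preceding the next sign. (If $|K|\ge2$, the first application of (M) shows that $k\ne0$.) This replaces $K$ by $K+k$ and leaves the other nonzero signs unchanged. By minimality, $K+k$ is not adjacent to another $+$. So it is again a run, and we can repeat the process indefinitely.

Put $Z=\bigcup_h(K+hk)$. It follows that, in the original sign sequence, no nonzero sign outside $K$ lies in $Z$, and no $+$ outside $K$ is adjacent to $Z$.

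Suppose $a\in Z$ and $a+1\notin Z$. For every $j=a+hk$, the sign at $j$ is not $-$ and the sign at $j+1$ is not $+$. Thus $\lambda[x_{j-k},x_{j-k+1}]\subseteq[x_j,x_{j+1}]$ for all these $j$, contrary to (F3). Therefore $Z=\mathbb Z_m$. After renumbering, this gives assertions 1 and 2.

*Step 4: assertion 3.* If $b=1$, then $k$ generates $\mathbb Z_m$ by assertion 2, and assertion 3 follows. If $2\le b<m$, move the sign at $1$ repeatedly, leaving the others fixed. It cannot land on $2,\dots,b$. By (M), it cannot land on $1$. It can be moved again unless it is at $b+1$. Since the orbit of $1$ is periodic, the sign must reach $b+1$. ∎

## 5. The return map

Fix $(B,x)$ as in Lemma 6, with $t$ as small as possible. For $j\in\mathbb Z_m$, let $h_j\ge1$ be least such that $\sigma(j):=j+h_jk$ lies in $K$. Then $\lambda^{h_j}x_j=w_{\sigma(j)}$.

Put $\mu=\lambda^t$, so that $x_{b+1}=\mu x_1$. Define two sequences indexed by $\mathbb Z$:
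$$y_j=x_j,\quad\omega_j=w_j\quad(1\le j\le b),\qquad y_{j+b}=\mu y_j,\quad \omega_{j+b}=\mu\omega_j .$$
Then $\omega_j\in(y_j,y_{j+1})$ for all $j$. We call $[y_j,y_{j+1}]$ *side $j$*.

The polygonal line $(y_j)$ turns strictly left at every vertex. This is clear for $2\le j\le b$. For $j=b+1$, the point $y_{b+2}=\mu x_2$ lies in the polygon. It is not on the side $[x_b,x_{b+1}]$, because $\operatorname{Arg}(y_{b+2}/y_{b+1})>0$. So it lies strictly to the left of that side. Periodicity gives the remaining cases.

**Lemma 7.** There are $\Delta\in\{0,\dots,b-1\}$ and $\nu\ne0$ such that $\nu y_j=\omega_{j+\Delta}$ for all $j\in\mathbb Z$, and
$$\sigma(j)\equiv j+\Delta,\qquad\sigma(j+1)\equiv j+\Delta+1\pmod b\qquad(j\in K).$$

*Proof.* We claim that for $j\in K$,
$$(h_{j+1},\sigma(j+1))=\begin{cases}(h_j,\ \sigma(j)+1)&\text{if }\sigma(j)<b,\\(h_j-t,\ 1)&\text{if }\sigma(j)=b.\end{cases}\tag{6}$$
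This is clear if $b=m$, so let $b<m$. The orbit starting at $j+1\in K+1$ first returns to $K+1$ at time $h_j$, at the point $\sigma(j)+1$. The set $K+1$ is obtained from $K$ by replacing $1$ with $b+1$.

By Lemma 6(3), a visit to $1$ is followed $t$ steps later by a visit to $b+1$, with no visit to $K\cup(K+1)$ in between. Since the orbit starts in $K+1$, every visit to $b+1$ at a positive time arises in this way from a visit to $1$ at a positive time. This proves (6).

The congruences follow from (6). It also gives $\lambda^{h_j}y_j=\omega_{\sigma(j)}$ and $\lambda^{h_j}y_{j+1}=\omega_{\sigma(j)+1}$ for $j\in K$. Hence $y_{j+1}/y_j=\omega_{j+\Delta+1}/\omega_{j+\Delta}$ for $j\in K$, and by periodicity for all $j$. So $\omega_{j+\Delta}/y_j$ is constant. ∎

The sequence $(y_j)$ has the following rigidity property.

**(R)** Let $y'_{j+b}=\mu y'_j$, with $y'_1,\dots,y'_b$ sufficiently close to $y_1,\dots,y_b$. If every point $\nu y'_{j-\Delta}$ lies on or to the left of the directed line $y'_jy'_{j+1}$, then each lies on its line.

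Indeed, every element of $\mathbb Z_m$ is uniquely $j+hk$ with $j\in K$ and $0\le h<h_j$. Put $x'_{j+hk}=\lambda^hy'_j$. These points are the vertices of a convex polygon close to the original one, and $x'_{b+1}=y'_{b+1}$.

For $i\notin K$ we have $\lambda x'_{i-k}=x'_i$. For $i\in K$ we have $\lambda x'_{i-k}=\nu y'_{i-\Delta}$, because $y'_j/y_j$ has period $b$. The latter point is close to $w_i$, so it lies in $(x'_i,x'_{i+1})$ or in the interior of the new polygon. Thus $B'x'=\lambda x'$ for a stochastic $B'$ that is positive wherever $B$ is. Lemma 2, applied to $(B',x')$, proves (R).

**Lemma 8.** $\Delta=0$ or $\Delta=b-1$.

*Proof.* Suppose $1\le\Delta\le b-2$.

If $m=3$, then $b=3$ and $k=1$. So $B$ has zero diagonal and positive off-diagonal entries. Hence $\operatorname{Re}\lambda=-1/2$, and the cycle expansion gives $1=\beta'\lambda^{-2}+(1-\beta')\lambda^{-3}$ with $0<\beta'<1$. We may take $2\pi/3<\theta<\pi$. Lemma 5, applied to the basis $(2,1),(3,1)$ with a single summand $v_1$, gives $q=2$ and $d=1$. This contradicts $n\ge4$.

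Let $m\ge4$. We use only periodicity, the strict left turns, the relation $\nu y_j\in(y_{j+\Delta},y_{j+\Delta+1})$, property (R), and the fact that $y_1,\dots,y_{b+1}$ are consecutive vertices of a convex $m$-gon. These are preserved by
$$(y_j,\mu,\nu,\Delta)\longmapsto\big(\overline{y_{b+2-j}},\ 1/\bar\mu,\ \bar\nu/\bar\mu,\ b-1-\Delta\big).$$
So we may assume $2\Delta+1\le b$.

Put $J=\Delta+2\le b$. We shall move $y_2,\dots,y_J$ and their periodic copies, and contradict (R). Define pivots
$$z_1=y_1,\qquad z_j=\omega_j\quad(2\le j<J),\qquad z_J=y_{J+1}.$$
Represent a point $z$ by the vector $(\operatorname{Re}z,\operatorname{Im}z,1)$, with positive multiples representing the same point. Write $[\cdot,\cdot,\cdot]$ for the determinant; it is positive on counterclockwise triples.

*The motion.* For $3\le j\le J$, let $L_j$ be $\nu^{-1}$ times the line of side $j+\Delta$. It passes through $y_j$. Since $\nu y_{j\pm1}=\omega_{j+\Delta\pm1}$, the points $y_{j\pm1}$ lie strictly on the same side of $L_j$. So do $z_{j-1}$ and $z_j$. Hence there is $g_j>0$ such that the linear form defining $L_j$ vanishes on the vector $z_{j-1}-g_jz_j$. Put $g_2=0$.

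For small real $\tau_j$, let $y'_j$ be the point represented by
$$Y_j=y_j+\tau_j(z_{j-1}-g_jz_j)\qquad(2\le j\le J).$$
Thus $y'_2$ stays on the line $y_1y_2$, and $y'_j\in L_j$ for $3\le j\le J$.

For $2\le j<J$, we require the new side $j$ to pass through $z_j$. This condition is
$$0=[Y_j,z_j,Y_{j+1}]=\tau_j[z_{j-1},z_j,y_{j+1}]-g_{j+1}\tau_{j+1}\big([y_j,z_j,z_{j+1}]+\tau_j[z_{j-1},z_j,z_{j+1}]\big).$$
The three determinants on the right are positive. Indeed, $y_{j-1},\dots,y_{j+2}$ are four distinct vertices in counterclockwise order, and
$$z_{j-1}\in[y_{j-1},y_j),\qquad z_j\in(y_j,y_{j+1}),\qquad z_{j+1}\in(y_{j+1},y_{j+2}].$$
So the condition reads $\tau_{j+1}=\tau_j/(U_j+V_j\tau_j)$ with constants $U_j,V_j>0$. Writing $\tau=\tau_2$ and composing these $\Delta\ge1$ maps, we get
$$\tau_J=\frac{\tau}{U+V\tau},\qquad U,V>0.$$

*The contacts.* We check the hypothesis of (R) over one period, $2\le j\le b+1$.

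For $2\le j<J$, the point $y_{j-\Delta}$ has not moved, since $J<j-\Delta+b\le b+1$. Its image under $\nu$ is $z_j$, which lies on the new side $j$.

For $J<j\le b+1$, the line of side $j$ is unchanged. The point $y_{j-\Delta}$ either has not moved or has moved along $L_{j-\Delta}$. So its image stays on that line.

For $j=J$, the point $\nu y'_2$ is represented by $\omega_J+\tau z_{J-1}$. Put $a=[y_J,z_J,z_{J-1}]>0$ and $a'=[\omega_J,z_J,z_{J-1}]$. Then
$$[Y_J,z_J,\omega_J+\tau z_{J-1}]=a\tau-a'\tau_J=\frac{(aU-a')\tau+aV\tau^2}{U+V\tau}.$$
Choose a small $\tau\ne0$ with $(aU-a')\tau\ge0$. The determinant is then positive, so $\nu y'_2$ lies strictly to the left of the new side $J$. This contradicts (R). ∎

## 6. The characteristic polynomial

**Proposition 9.** Every realisation has order at least $N$, and its matrix $A$ satisfies $\det(I-zA)=D(z)$. Every cycle of $A$ has class $(s,r)$ or a positive multiple of $(q,p)$.

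*Proof.* Take a reduction $(B,x)$ as in Lemma 6, with arguments $\varphi_j$ as in its proof.

For each $i\in\mathbb Z$ there is an integer $k_i\equiv k\pmod m$ with $\varphi_{i+k_i}\le\varphi_i+\theta<\varphi_{i+k_i+1}$. Monotonicity gives $k_{i+1}\ge k_i-1$, hence $k_{i+1}\ge k_i$. Since $k_i$ is periodic, it is constant, and we take $k$ to be this integer.

The arcs of $B$ are $i\to i+k$ for all $i$, and the *jumps* $i\to i+k+1$ for $i+k\in K$. Their drifts are $\varphi_{i+k}-\varphi_i-\theta$ and $\varphi_{i+k+1}-\varphi_i-\theta$. So a closed walk of length $\ell$ with $a$ jumps has class $(\ell,(\ell k+a)/m)$.

For $j\in K$, call the state $j-k$ *fork $j$*. The forks are the only states with two outgoing arcs, and every cycle contains a fork. After either arc out of fork $j$, the walk is forced until it reaches fork $\sigma(j)$ or fork $\sigma(j+1)$, respectively.

By Lemmas 7 and 8, one of these two routes returns to fork $j$, forming a cycle $\Gamma_j$. The other routes join all the forks in one cycle $\Gamma$. These are all the cycles of $B$. The $\Gamma_j$ are disjoint, since a state that is not a fork determines the next fork. Let $f$ be the length of $\Gamma$. We compute the classes.

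* If $\Delta=0$, the $\Gamma_j$ are the orbits of $i\mapsto i+k$. Each has class $\gamma=(m/b,k/b)$. The cycle $\Gamma$ has $b$ jumps and class $\gamma'=(f,(fk+b)/m)$. Thus $\det(\gamma,\gamma')=1$.
* If $\Delta=b-1\ge1$, then $\Gamma$ is the only orbit of $i\mapsto i+k$, and has class $\gamma'=(m,k)$. Each $\Gamma_j$ has one jump, so its length is the unique $e\in\{1,\dots,m\}$ with $ek+1\equiv0\pmod m$. Its class is $\gamma=(e,(ek+1)/m)$. Thus $\det(\gamma,\gamma')=-1$.

In both cases the common length $e$ of the $\Gamma_j$ satisfies $be\le m$, and $b\le f\le m$.

Only arcs out of forks contribute to (3). Let $\beta_j$ be the weight of the arc of $\Gamma_j$ out of fork $j$. Dividing that row of $Bx=\lambda x$ by $w_j$ gives
$$1=\beta_j\exp\langle\gamma\rangle+(1-\beta_j)\exp v_j,\qquad\sum_jv_j=\langle\gamma'\rangle .$$
Here $\langle\gamma\rangle$ and $v_j$ are principal logarithms of ratios of distinct points on one side of the polygon. So Lemma 5 applies. Together with the cycle expansion, it gives
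$$\{\gamma,\gamma'\}=\{(q,p),(s,r)\},\qquad m\ge N,\qquad \det(I-zB)=D(z).$$

We now return to $A$, whose order is at least $m$. Each of its cycles has class $X(q,p)+Y(s,r)$ with integers $X,Y\ge0$. Since $qX+sY\le n<q+s$, either $Y=0$ or $(X,Y)=(0,1)$. In particular, no cycle is shorter than $q$, so $\det(I-zA)\equiv1\pmod{z^q}$.

Since $\chi_B\mid\chi_A$, we have $\det(I-zA)=D(z)Q(z)$ with $\deg Q\le n-m\le n-dq<q$. Also $D\equiv1\pmod{z^q}$. Hence $Q\equiv1\pmod{z^q}$, and so $Q=1$. ∎

## 7. Finding the hubs

**Proposition 10.** The matrix $A$ of every realisation satisfies (c).

*Proof.* Let $(A,x)$ be a realisation, and let $m$ now denote the order of $A$.

If $q=1$, then $m=d=s=n$ and $\chi_A(t)=(t-\beta)^n-\alpha^n$. So $\sum a_{ii}=n\beta$ and $\sum a_{ii}^2\le\operatorname{tr}A^2=n\beta^2$, which forces all $a_{ii}=\beta$. The stochastic matrix $(A-\beta I)/\alpha$ has characteristic polynomial $t^n-1$. Its digraph has an $n$-cycle and no shorter cycle, so it is a cyclic permutation matrix. Thus (c) holds with every state a hub.

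From now on let $q\ge2$. Then $q\nmid s$, so the cycles of class $(s,r)$ are exactly the $s$-cycles. Since $m<q+s$, **every $s$-cycle meets every other cycle.**

*Step 1: a height function.* Fix arguments $\varphi_i$ of the $x_i$. To an arc $i\to j$ of drift $\delta$, attach the integer vector
$$\big(1,\ (\varphi_i+\theta+\delta-\varphi_j)/2\pi\big)=X^0_{ij}(q,p)+Y^0_{ij}(s,r).$$
Along a cycle, these vectors sum to its class. By Proposition 9, the integer arc weights $X^0$ and $Y^0$ have nonnegative sums on all cycles.

Let $g(i)$ and $g'(i)$ be the least $X^0$-weight and the least $Y^0$-weight of a walk from a fixed state to $i$. Then
$$X_{ij}=X^0_{ij}+g(i)-g(j),\qquad Y_{ij}=Y^0_{ij}+g'(i)-g'(j)$$
are nonnegative integers with the same cycle sums. The *height* $H=qg+sg'$ satisfies
$$H(j)=H(i)+1-qX_{ij}-sY_{ij}$$
on every arc.

A $q$-cycle or an $s$-cycle has exactly one arc with $(X,Y)\ne(0,0)$. Deleting that arc leaves a path along which $H$ increases by $1$ at each step.

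*Step 2: the components.* Let $A_0$ be obtained from $A$ by deleting the arcs with $Y>0$. Its cycles are all the cycles of $A$ other than the $s$-cycles. Hence
$$\det(I-zA)=\det(I-zA_0)-cz^s,$$
where $c$ is the total weight of the $s$-cycles. The first term on the right is a polynomial in $z^q$. By Proposition 9, therefore, $c=\alpha^d>0$ and $\det(I-zA_0)=(1-\beta z^q)^d$.

Each strong component of $A_0$ that contains a cycle has a positive simple Perron root, which must be $\beta^{1/q}$. So there are exactly $d$ such components, $C_1,\dots,C_d$. Each has at least $q$ states. Since $m<(d+1)q$, each has fewer than $2q$ states.

Consequently all cycles of $A_0$ in $C_t$ have length $q$, and any two of them meet. The cycle expansion and the value of the Perron root show that their total weight is $\beta$.

*Step 3: the case $d=1$.* Here $m<2q$, all cycles have length $q$ or $s$, and any two meet. Their sets of heights are therefore pairwise intersecting integer intervals. The intersection of all these intervals is nonempty and equals $J\cap J'$ for two of them.

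If every height in $J\cap J'$ were taken by at least two states, then
$$m\ge|J\cup J'|+|J\cap J'|=|J|+|J'|\ge2q,$$
which is false. So some height in $J\cap J'$ is taken by just one state. That state lies on every cycle, and (c) follows.

*Step 4: splicing, for $d\ge2$.* View each $s$-cycle as a path in $A_0$ by deleting its arc with $Y=1$. This path meets every $C_t$. It does so in a subpath, because $C_t$ is a strong component of $A_0$. All these paths visit the components in the same order, since otherwise two components would be mutually reachable in $A_0$. Number the components in that order.

Given $s$-cycles $\Sigma,\Sigma'$ and an index $t$, we claim that some $s$-cycle enters $C_t$ where $\Sigma$ does and leaves it where $\Sigma'$ does.

If $t<d$, follow $\Sigma$ to its first state in $C_t$. Take a path of $A_0$ in $C_t$ to the last state of $\Sigma'$ there. Follow $\Sigma'$ to its first state in $C_{t+1}$. Switch back to $\Sigma$ inside $C_{t+1}$ in the same way, and follow $\Sigma$ to its end. If $t=d$, start along $\Sigma'$, switch to $\Sigma$ in $C_{d-1}$, and switch back in $C_d$.

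This walk in $A_0$ is a path: a repeated state would lie in some $C_u$, and the walk meets each $C_u$ in a single path. Restoring the deleted arc closes it into a cycle with $Y$-sum $1$, which must be an $s$-cycle. The claim follows.

*Step 5: the hubs, for $d\ge2$.* Fix $t$. Consider the integer intervals $H(\Sigma\cap C_t)$, where $\Sigma$ is an $s$-cycle or a $q$-cycle in $C_t$. An interval from a $q$-cycle meets all the others, because the cycles meet. By Step 4, the left end of any interval from an $s$-cycle is at most the right end of any other such interval. So the intersection $J_*$ of all the intervals is nonempty.

We can write $J_*=J\cap J'$, where $J$ comes from a $q$-cycle and $J'$ from some cycle $\Sigma$ of the family. This is clear if an end of $J_*$ is the corresponding end of an interval from a $q$-cycle. Otherwise Step 4 gives an $s$-cycle whose interval is exactly $J_*$, and any $q$-cycle in $C_t$ supplies $J$.

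Suppose every height in $J_*$ were taken by at least two states of $C_t$. Then $|C_t|\ge|J|+|J'|=q+|J'|$. If $\Sigma$ is a $q$-cycle, this contradicts $|C_t|<2q$. If $\Sigma$ is an $s$-cycle, it has $s-|J'|$ states outside $C_t$, so $m\ge q+s$, again a contradiction.

Thus some height in $J_*$ is taken by exactly one state $c_t$ of $C_t$. This state lies on every $s$-cycle and on every $q$-cycle in $C_t$. Take the $c_t$ as hubs. Every cycle contains a hub.

*Step 6: the excursions.* Fix an $s$-cycle $\Sigma$, and let $\ell_t$ be its length from $c_t$ to $c_{t+1}$. Consider a walk from $c_t$, stopped at its next visit to a hub. It is a path or a cycle, since no cycle avoids the hubs.

The walks of this kind that end at $c_t$ are exactly the $q$-cycles in $C_t$. Their total weight is $\beta$.

If the walk ends at $c_u\ne c_t$, close it by following $\Sigma$ from $c_u$ to $c_t$. The resulting closed walk visits each hub at most once. It is not contained in $A_0$, so its decomposition into cycles includes an $s$-cycle. That cycle uses all the hubs, and therefore is the whole closed walk. Hence $u=t+1$, and the original walk has length $\ell_t$. This proves (c). ∎

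## 8. Proofs of the main results

**Proof of Theorem A.** Proposition 10 gives (a)⇒(c), and (b)⇒(a) holds because $D(1/\lambda)=0$.

*(c)⇒(b).* By irreducibility, a cycle avoiding the hubs would allow arbitrarily long times between visits to hubs. So the submatrix on the other states is nilpotent. Taking a Schur complement gives $\det(I-zA)=\det(I-M(z))$, where
$$M(z)=\beta z^qI+\alpha\sum_{t\in\mathbb Z_d}z^{\ell_t}E_{t,t+1}$$
and the $E_{t,u}$ are $d\times d$ matrix units. This determinant is $D(z)$.

*(d)⇒(c).* The chain started at $c_t$ runs through $O_{t,1},O_{t,2},\dots$ until it uses a block of the second or third kind. It then reaches $c_t$ at time $q$, or $c_{t+1}$ at time $\ell_t$, respectively. The left side of (2) is the probability of the first alternative.

*(c)⇒(d).* Let $v$ be a state that is not a hub. Call $(t,j)$ a *past* of $v$ if some walk of length $j$ goes from $c_t$ to $v$ with no further visit to a hub. Call $(u,j)$ a *future* of $v$ if some walk from $v$ first meets the hubs at $c_u$, at time $j$. By irreducibility, $v$ has a past and a future. If $(t,j)$ is a past, every future is $(t,q-j)$ or $(t+1,\ell_t-j)$.

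If $v$ has only one future $(u,j)$, put it in $I_{u,j}$. Otherwise it has exactly two futures, and they determine its past. This is clear for $d=1$ and for $d\ge3$. For $d=2$, two different pasts would have the form $(1,j),(2,j')$, with $q-j=\ell_2-j'$ and $\ell_1-j=q-j'$. This gives $s=2q$, which is impossible because $\gcd(q,s)=1$ and $s\ge3$. Put $v$ in $O_{t,j}$, where $(t,j)$ is its unique past.

A successor of a state in $I_{t,j+1}$ lies in $I_{t,j}$. A successor of a state in $O_{t,j}$ is either a hub reached at time $j+1$ or has past $(t,j+1)$. So it lies in $O_{t,j+1}$, $I_{t,q-1-j}$ or $I_{t+1,\ell_t-1-j}$. Finally, (2) states the return probability in (c). ∎

**Proof of Corollary B.** Sufficiency follows from Theorem A. Conversely, $\lambda$ is an eigenvalue of an irreducible diagonal block $A$ of the Frobenius normal form. By Lemma 1 this block is stochastic, so it is a closed class and Theorem A applies. Its order $m$ is at least $N>n/2$, so only one block has eigenvalue $\lambda$. Moreover $\chi_A(t)=t^{m-N}f_\alpha(t)$.

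A multiple root $z$ of $D$ satisfies $(s-dq)\beta z^q=s$, so $z^q$ is real. But $\lambda^q$ is not real, since $0<\xi<2\pi/s<\pi$. Thus $\lambda$ is simple.

Finally, let $N\le m\le n$. Since $m\le s+q-1$, we have $d\le s+dq-m\le\min(dq,s)$. Use the construction in (T) with $(e,f,b)=(q,s,d)$ and weights $\alpha,\beta$, but choose the subpaths to have $s+dq-m$ vertices in total. This gives an irreducible stochastic matrix of order $m$. Formula (4) still holds, so the matrix has eigenvalue $\lambda$. ∎

**Proof of Corollary C.** Permutation matrices realise the roots of unity. The arcs with $q=1$ are the two stated segments, and they are realised by $\beta I+\alpha C$, with $C$ a cyclic permutation matrix of order $n$.

Let $q\ge2$, and suppose a doubly stochastic matrix has eigenvalue $\lambda$. Its closed class $A$ from Corollary B, of order $m$, is also doubly stochastic. By Birkhoff's theorem, every arc of $A$ belongs to a set of disjoint cycles covering all states.

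Use the arc weights $X,Y$ of Section 7, and recall that an $s$-cycle meets every other cycle. An arc with $Y>0$ lies only on $s$-cycles, so $m=s$. An arc with $X>0$ lies on no $s$-cycle, so a cover containing it has no $s$-cycle, and $q\mid m$. Arcs of both kinds exist, so $q\mid s$. This contradicts $\gcd(q,s)=1$. ∎

## References

[DD] N. Dmitriev and E. Dynkin, On characteristic roots of stochastic matrices, *Izv. Akad. Nauk SSSR Ser. Mat.* 10 (1946), 167–184.

[I] H. Ito, A new statement about the theorem determining the region of eigenvalues of stochastic matrices, *Linear Algebra Appl.* 267 (1997), 241–246.

[JP] C. R. Johnson and P. Paparella, A matricial view of the Karpelevič theorem, *Linear Algebra Appl.* 520 (2017), 1–15.

[K] F. I. Karpelevič, On the characteristic roots of matrices with nonnegative elements, *Izv. Akad. Nauk SSSR Ser. Mat.* 15 (1951), 361–383.

[KLS] S. Kirkland, T. Laffey and H. Šmigoc, The Karpelevič region revisited, *J. Math. Anal. Appl.* 490 (2020), 124332.

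[KS] S. Kirkland and H. Šmigoc, Stochastic matrices realising the boundary of the Karpelevič region, *Linear Algebra Appl.* 635 (2022), 116–138.

[VG1] B. Verbeken and V. Ginis, The Type III realisation conjecture of Kirkland and Šmigoc, arXiv:2607.27219 (2026).

[VG2] B. Verbeken and V. Ginis, Stochastic realisers of non-degenerate full-degree Type II reduced Ito polynomials, arXiv:2609.26055 (2026).

[VG3] B. Verbeken and V. Ginis, A proof of the Karpelevič theorem via invariant polygons, arXiv:2609.26058 (2026).
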